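\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{converse}}
\newtheorem*{introC}{Corollary \ref{length}}
\newtheorem*{introD}{Corollary \ref{threshold}}
\newtheorem*{chq}{Chiodo's question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}

\DeclareMathOperator{\wid}{wd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Finding non-trivial elements\\ in groups with three generators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiodo asked whether a non-trivial element can be computed from a finite presentation of a non-trivial group, and proved that it cannot if the length of the output is bounded by a constant. We drop the bound on length and bound only the \emph{width} of the output, which measures the exponent sums of its prefixes. For some $c>0$, no algorithm finds a non-trivial word whose width is at most a constant plus $c$ times that of the relators, even on presentations with three generators. In particular, no algorithm finds a non-trivial word of length sublinear in that of the presentation. The number three is optimal. The bound on width is within a constant factor of the full question, since any algorithm can be converted into one whose output has width linear in that of the relators. We do not close this last gap.
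\end{abstract}

\section{Introduction}

By the theorem of Adian and Rabin \cite{Adian,Rabin}, one cannot decide whether a finite presentation defines the trivial group. One might hope to do better when the answer is supplied in advance and only a witness is required. The simplest problem of this kind was posed in \cite{Chiodo}. It appears as Problem (A6) in \cite{BMS} and as Problem 1 in \cite{Shpilrain}.

\begin{chq}
Does some partial algorithm, given any finite presentation of a non-trivial group, return a word representing a non-trivial element?
\end{chq}

Chiodo made three observations. Since abelianisations can be computed, only perfect groups matter. Presentations with two generators cause no difficulty. Finally, an algorithm would exist if every finitely generated perfect group were the normal closure of one element, as in a problem of Wiegold. Chen and Lodha \cite{CL} have since found finitely presented perfect groups which are not of this form. That rules out one algorithm, but does not answer the question.

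To our knowledge the best negative result is still \cite[Theorem 4.2]{Chiodo}: for fixed $k$, no algorithm always returns a non-trivial word of length at most $k$. Its proof uses a free product of $k+1$ groups, one of which a short word must miss. Thus the number of generators grows with $k$, and only finitely many outputs are allowed for each presentation. We remove both restrictions.

For a word $w$ on $x_1,\dots,x_n$, let $\epsilon(w)\in\Z^n$ be its vector of exponent sums. The \emph{width} of $w$ is
\[
\wid(w):=\max\{\|\epsilon(w')\|_1 : w' \text{ is a prefix of } w\}.
\]
Width never exceeds length, and words of small width can be arbitrarily long. For example, every product of commutators $[x_i,x_j]$ has width at most $2$. For a finite presentation $P$, let $\wid(P)$ be the greatest width of a relator and $|P|$ the total length of the relators. Our main result is the following.

\begin{introA}
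For each $n\ge 3$ there is $c>0$ such that the following holds for every $k_0$. No algorithm, given an $n$-generator finite presentation $P$ of a non-trivial group, returns a non-trivial word of width at most $k_0+c\wid(P)$. Nor can an algorithm return $n-2$ words of at most this width, one of which is non-trivial.
\end{introA}

We do not answer Chiodo's question. However, only the value of $c$ separates Theorem \ref{main} from a negative answer.

\begin{introB}
If some algorithm finds a non-trivial word in every $n$-generator finite presentation $P$ of a non-trivial group, then some algorithm finds one of width at most $1+(n+2)\wid(P)$.
\end{introB}

In terms of length, Chiodo's constant bound becomes any sublinear bound, and we find exactly how many generators are needed.

\begin{introC}
Let $n\ge3$ and $f(x)=o(x)$. No algorithm, given an $n$-generator finite presentation $P$ of a non-trivial group, returns a non-trivial word of length at most $f(|P|)$.
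\end{introC}

\begin{introD}
Fix $n,m,k\ge1$. An algorithm which, given an $n$-generator finite presentation of a non-trivial group, returns $m$ words of length at most $k$, one of them non-trivial, exists if and only if $m\ge n-1$. The same is true with width in place of length.
\end{introD}

The main tool is a computable family of $n$-generator presentations $P_{e,k}$. If the $e$th Turing machine halts and prints $k$ together with $n-2$ words of width at most $k$, then $P_{e,k}$ defines a non-trivial group in which all these words are trivial. The presentation is written down before the words are known.

Several ingredients are borrowed. Applying the recursion theorem to this problem is an idea from \cite[\S3]{Chiodo}, where it is credited to correspondence with Downey. Groups with two more generators than relators are large by \cite{BP}. That finitely presented covers of lamplighter groups are large is due to Baumslag \cite[Theorem IV.7]{Baumslag}; see also \cite{GT}. Lemma \ref{kill} is a quantitative version of this circle of ideas. Forcing a subgroup to generate a whole group by small cancellation relations is a technique from \cite{Olshanskii}. What is needed here is to choose those relations, and a fixed number of others, so that they serve infinitely many possible outputs at once.

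\medskip
\noindent\textbf{Notation:} As in \cite{Chiodo}, $\overline P$ is the group defined by $P$. Unless stated otherwise $n\ge3$ is fixed, $X=\{x_1,\dots,x_n\}$, and $F$ is the free group on $X$. We put $[g,g']=gg'g^{-1}g'^{-1}$. A word $w$ is \emph{closed} if $\epsilon(w)=0$. A product of closed words of width at most $k$ and their inverses is again closed and of width at most $k$. Edges of Bass--Serre trees have length $1/2$, and $[p,p']$ also denotes the geodesic between two points of a tree. An algorithm need not halt on inputs which break the stated promise.

\section{Lamplighters and group constructions}

We first describe a group, acting on a tree, in which any $n-2$ words of width at most $k$ can be killed. We then write down words, depending on $k$ but not on the words killed, whose paths in this tree have small overlaps.

\begin{defn}\label{W}
For $L\ge1$, let $A$ be free abelian with basis $a_{-L},\dots,a_{L+1}$, and let $E=\langle a_{-L},\dots,a_L\rangle$. Put $V=A\rtimes\langle s\rangle$ and $V'=E\rtimes\langle z\rangle$, where $s$ and $z$ have order $2$, $sa_is=a_{1-i}$ and $za_iz=a_{-i}$. Define
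\[
W=W_L:=V*_EV'.
\]
Let $T_W$ be its Bass--Serre tree, and let $v$ and $o$ be the adjacent vertices with stabilisers $V$ and $V'$ respectively.
\end{defn}

Put $t=sz$. Then $ta_it^{-1}=a_{i+1}$ for $|i|\le L$, so we may consistently define $a_i=t^ia_0t^{-i}$ for all $i\in\Z$. We have $W=K\rtimes\langle s,z\rangle$, where $K=\langle a_i:i\in\Z\rangle$ and $\langle s,z\rangle$ is infinite dihedral. The evident map from $W$ to $\Z[\xi^{\pm1}]\rtimes\langle s,z\rangle$ restricts to a homomorphism
\[
\lambda:K\to\Z[\xi^{\pm1}],\qquad a_i\mapsto \xi^i,
\]
with $\lambda(tgt^{-1})=\xi\lambda(g)$.

Let $W$ act on $\R$ with $K$ acting trivially, $z$ as $\eta\mapsto-\eta$, and $s$ as $\eta\mapsto1-\eta$. There is an equivariant \emph{height} function $h:T_W\to\R$, isometric on edges, with $h(o)=0$ and $h(v)=1/2$. It maps the line $\mathcal L=\langle s,z\rangle[o,v]$ isometrically onto $\R$, and $\mathcal L$ is a fundamental domain for $K$. The stabiliser in $K$ of the point of $\mathcal L$ at height $\eta$ is the free abelian group $\langle a_i:|i-\eta|\le L+\frac12\rangle$. Conjugating by $K$, we obtain:
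\begin{quote}
$(*)$\quad For each $p\in T_W$, the map $\lambda$ is injective on the stabiliser of $p$ in $K$, and all exponents occurring in its image lie within $L+\frac12$ of $h(p)$.
\end{quote}

\begin{lem}\label{heights}
\textup{1.} If $g\in K$ and $p\in T_W$, then every exponent occurring in $\lambda(g)$ lies within $L+\frac12$ of the height of some point of $[p,gp]$.

\noindent\textup{2.} An element of $W$ fixing two points whose heights differ by more than $2L+1$ is trivial.
\end{lem}

\begin{proof}
1. By $(*)$ we may assume $gp\neq p$. Subdivide $[p,gp]$ at points $p=p_0,\dots,p_j=gp$ so that each $[p_{i-1},p_i]$ lies in an edge. Choose $g_i\in K$ with $[p_{i-1},p_i]\subset g_i\mathcal L$, and put $g_{j+1}=gg_1$. For $1\le i\le j$, both $g_i$ and $g_{i+1}$ send the point of $\mathcal L$ at height $h(p_i)$ to $p_i$. Hence $g_{i+1}g_i^{-1}$ fixes $p_i$. As $g$ is a product of these elements, the claim follows from $(*)$.

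2. Such an element $g$ fixes two points of $\R$, so lies in $K$. By $(*)$, the exponents of $\lambda(g)$ lie in each of two disjoint intervals. So $\lambda(g)=0$, and $g=1$ by $(*)$ again.
\end{proof}

Put $\kappa=\binom n2$, and let $c_1,\dots,c_\kappa$ be the words $[x_j,x_l]$ with $j<l$.

\begin{lem}\label{kill}
Given $k\ge1$ and words $w_1,\dots,w_{n-2}$ of width at most $k$, we can compute a non-zero $\chi\in\Z^n$ and, putting
\[
q=2\max_j|\chi_j|,\qquad L=2nkq,
\]
elements $f_1,\dots,f_n\in E\le W_L$, such that the homomorphism
\[
\phi:F\to W_L,\qquad x_j\mapsto f_jt^{2\chi_j},
\]
kills every $w_i$. Moreover, the Laurent polynomials $\lambda\phi(c_1),\dots,\lambda\phi(c_\kappa)$ have all their exponents in $[-L,L]$, and are not all zero.
\end{lem}

\begin{proof}
Put $m=n-2$. Choose $\chi\neq0$ orthogonal to every $\epsilon(w_i)$, and $j_0$ with $\chi_{j_0}\ne0$. Put $L_0=2mkq$. We take $f_{j_0}=1$ and seek the other $f_j$ in $\langle a_0,\dots,a_{L_0}\rangle$, which gives $(m+1)(L_0+1)$ integer unknowns.

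Collecting powers of $t$ writes $\phi(w_i)$ as a product of conjugates $t^{b}f_j^{\pm1}t^{-b}$. Here $b=2\chi\cdot\epsilon(w')$ for a prefix $w'$ of $w_i$, so $|b|\le kq$. All these conjugates lie in $\langle a_{-kq},\dots,a_{L_0+kq}\rangle$, which is a subgroup of the free abelian group $E$. So the conditions $\phi(w_i)=1$ amount to $m(L_0+2kq+1)$ homogeneous linear equations. Since
\[
(m+1)(L_0+1)-m(L_0+2kq+1)=1,
\]
we can compute an integer solution with some $f_l\neq1$. Then
\[
\lambda\phi([x_{j_0},x_l])=(\xi^{2\chi_{j_0}}-1)\lambda(f_l)\neq0 .
\]
Finally, each $c_i$ has width $2$, so the exponents of $\lambda\phi(c_i)$ lie in $[-2q,L_0+2q]\subset[-L,L]$.
\end{proof}

The segment $[o,\phi(x_j)o]=f_j[o,t^{2\chi_j}o]$ has length at most $q$, and $h$ is monotone on it. Also $h(\phi(w)o)=2\chi\cdot\epsilon(w)$ for every word $w$. It follows that
\begin{equation}\label{path}
d(o,\phi(w)o)\le q\cdot\mathrm{length}(w),\qquad |h|\le q\wid(w)\ \text{ on }[o,\phi(w)o].
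\end{equation}

We shall not know in advance which $\chi_j$ is largest, or which commutators survive. The following words are designed to make this irrelevant. For $N\ge1$ put
\[
g_N:=\prod_{i=1}^{\kappa}\prod_{j=1}^n\bigl(x_j^{iN}c_ix_j^{-iN}\bigr)\bigl(x_j^{-iN}c_ix_j^{iN}\bigr).
\]
This is a closed word of width at most $\kappa N+2$ and length at most $12n\kappa^2N$.

\begin{lem}\label{tall}
In the setting of Lemma \ref{kill}, let $N\ge10nk$. For every $p\in T_W$, the segment $[p,\phi(g_N)p]$ contains a point of height at least $Nq/2$ and a point of height at most $-Nq/2$. In particular, $\phi(g_N)$ has translation length at least $Nq$.
\end{lem}

\begin{proof}
We have $Nq\ge5L$, and
\[
\lambda\phi(g_N)=\sum_{i=1}^\kappa\Bigl(\sum_{j=1}^n\bigl(\xi^{2iN\chi_j}+\xi^{-2iN\chi_j}\bigr)\Bigr)\lambda\phi(c_i).
\]
The inner sum has positive coefficients and extreme exponents $\pm iNq$. Take the largest $i$ with $\lambda\phi(c_i)\ne0$. The $i$th term has top exponent at least $iNq-L$. All exponents in earlier terms are at most $(i-1)Nq+L$, which is smaller. So $\lambda\phi(g_N)$ has an exponent at least $Nq-L$, and by symmetry one at most $-(Nq-L)$. Now apply Lemma \ref{heights}, noting that $Nq-2L-\frac12\ge Nq/2$.
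\end{proof}

\begin{defn}\label{u}
Let $Y$ be a non-empty finite set. Put $B=96n\kappa^2(\kappa+1)$ and $\nu_0=4000\,|Y|\cdot100B$. Fix distinct multiples $\nu(y,i)$ of $100B$ in the interval $(\nu_0,2\nu_0]$, for $y\in Y$ and $1\le i\le4000$. Given $k\ge1$, put
\[
N=10nk,\qquad \alpha=g_N,\qquad\beta=g_{8(\kappa+1)N},
\]
\[
u_y=u_{y,k}:=\beta\,\alpha^{\nu(y,1)}\,\beta\,\alpha^{\nu(y,2)}\cdots\beta\,\alpha^{\nu(y,4000)}\,\beta .
\]
\end{defn}

Each $u_{y,k}$ is closed and has width at most $80n\kappa(\kappa+1)k+2$. For fixed $n$ and $Y$, it has length $O(k)$ and is a product of boundedly many powers of generators.

\begin{lem}\label{overlap}
In the setting of Lemma \ref{kill}, put $\sigma_y=[o,\phi(u_{y,k})o]$. There is $\Delta\ge q$ such that each $\sigma_y$ has length at least $200\Delta$, and such that for $g\in W$ the intersection $\sigma_y\cap g\sigma_{y'}$ has length at most $\Delta$ unless $y=y'$ and $g=1$.
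\end{lem}

\begin{proof}
We omit $\phi$ from the notation. Put $H=(\kappa+1)Nq$ and $D=BNq$, and let $\ell$ be the translation length of $\alpha$. By \eqref{path} and Lemma \ref{tall}:
\begin{itemize}
\item $\ell\ge Nq$, and both $d(o,\alpha o)$ and $d(o,\beta o)$ are at most $D$;
\item for $\nu\ge1$, we have $\nu\ell\le d(o,\alpha^\nu o)\le\nu\ell+D$, and $|h|\le H$ on $[o,\alpha^\nu o]$;
\item $[o,\beta o]$ contains a point $m$ with $h(m)\ge4H$.
\end{itemize}
Put $\Gamma=\nu_0\ell$ and $\Delta=20\Gamma$. Note that $\Gamma\ge100D\ge q$.

\emph{The shape of $\sigma_y$.} The word $u_y$ traces a path from $o$ to $u_yo$. It consists of $K$-translates of $[o,\beta o]$, called \emph{hills}, alternating with $K$-translates of the segments $[o,\alpha^{\nu(y,i)}o]$, called \emph{plains}. Let $m_0,\dots,m_{4000}$ be the translates of $m$ on the hills, and call them \emph{summits}. Then
\begin{equation}\label{gap}
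|d(m_{i-1},m_i)-\nu(y,i)\ell|\le3D,\qquad\text{so}\qquad \Gamma\le d(m_{i-1},m_i)\le3\Gamma .
\end{equation}
The summit $m_i$ separates the two ends of its hill. It lies on no plain, being too high, and on neither neighbouring hill, being too far away. Hence $m_i$ separates $m_{i-1}$ from $m_{i+1}$, where $m_{-1}=o$ and $m_{4001}=u_yo$. So $\sigma_y$ passes through the summits in order, and has length at least $4000\Gamma=200\Delta$. Since $\sigma_y$ lies in the union of the hills and plains,
\begin{equation}\label{low}
|h(p)|\le H\ \text{ if $p\in\sigma_y$ is at distance greater than $D$ from every summit.}
\end{equation}

\emph{Matching summits.} Suppose that $J=\sigma_y\cap g\sigma_{y'}$ has length greater than $\Delta$. By the summits of $g\sigma_{y'}$ we mean the $g$-translates of those of $\sigma_{y'}$. Recall that $g$ acts on heights by an isometry of $\R$.

By \eqref{low}, on a subsegment of length $2D$ starting at a summit, the height varies by at least $3H$. On a subsegment which stays further than $D$ from all summits, it varies by at most $2H$. Therefore any summit of either segment which lies in $J$, at least $2D$ from its ends, is within $3D$ of a summit of the other segment.

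By \eqref{gap}, $J$ contains three consecutive summits $m_{i-1},m_i,m_{i+1}$ of $\sigma_y$, all at least $\Gamma$ from its ends. The three nearby summits of $g\sigma_{y'}$ lie in $J$. They are also consecutive, since a further summit between them would be near no summit of $\sigma_y$.

Corresponding gaps between summits differ in length by at most $6D$. By \eqref{gap}, their exponents $\nu,\nu'$ satisfy $|\nu-\nu'|\ell\le12D$. But distinct exponents satisfy $|\nu-\nu'|\ell\ge100D$. So both pairs of exponents agree. Hence $y=y'$, and $gm_j$ is a point of $J$ within $3D$ of $m_j$ for $j=i-1,i,i+1$.

\emph{Conclusion.} Parametrise $\sigma_y$ by arc length as $\sigma(x)$, with $\sigma(0)=m_i$. We have shown that, for some $\delta$ with $|\delta|\le3D$,
\[
g\sigma(x)=\sigma(x+\delta)\qquad\text{whenever }|x|\le\Gamma/2.
\]
Suppose $\delta\neq0$. Choose an even $j>0$ with $2D\le|j\delta|\le8D$. As $j$ is even, $g^j$ acts on heights by a translation, so
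\[
h(\sigma(0))-h(\sigma(j\delta))=h(\sigma(j\delta))-h(\sigma(2j\delta)).
\]
By \eqref{low}, the left side is at least $3H$ and the right side at most $2H$, which is impossible. So $\delta=0$. Then $g$ fixes $\sigma(0)$ and $\sigma(2D)$, whose heights differ by at least $3H>2L+1$. By Lemma \ref{heights}, $g=1$.
\end{proof}

The rank of $E$ grows with $L$, but we need an amalgam which can be described by a fixed number of relations. So we enlarge the edge group. Let $\hat E=E\rtimes\langle\rho\rangle$, where $\rho$ has order $2L+1$ and $\rho a_i\rho^{-1}=a_{i+1}$, with indices in $[-L,L]$ read modulo $2L+1$. Then $\hat E$ is generated by $a_0$ and $\rho$, and the action of $z$ on $E$ extends to $\hat E$ by $z\rho z=\rho^{-1}$. Put
\[
\hat V=\hat V_L:=V*_E\hat E .
\]
A finite presentation of $\hat V$ on $a_0,\rho,s$ can be computed from $L$.

\begin{lem}\label{ambient}
Let $U$ be any group containing $\hat V$, and let $T$ be the Bass--Serre tree of
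\[
M:=U*_{\hat E}\bigl(\hat E\rtimes\langle z\rangle\bigr)=\langle U,z\mid z^2=1,\ za_0z=a_0,\ z\rho z=\rho^{-1}\rangle .
\]
Then $W$ embeds in $M$ and $T_W$ embeds in $T$. For $g\in M\setminus W$, the intersection $T_W\cap gT_W$ has diameter at most $1$.
\end{lem}

\begin{proof}
We have $V\cap\hat E=E=V'\cap\hat E$, so reduced words in $W$ remain reduced in $M$. This gives both embeddings.

Suppose $T_W\cap gT_W$ has diameter greater than $1$. It then contains two edges meeting at a translate of $v$. Now $W$ is transitive on the edges of $T_W$. So, after multiplying $g$ on each side by elements of $W$, we may assume that one of the two edges is $[o,v]$ and that $g$ fixes it. Thus $g\in\hat E$. The other edge can be written both as $v_1[o,v]$ and as $gv_2[o,v]$, with $v_1,v_2\in V\setminus E$. Hence $v_1^{-1}gv_2\in\hat E$. By the normal form theorem in $V*_E\hat E$, this forces $g\in E\le W$.
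\end{proof}

\section{Tools from small cancellation and recursion theory}

We recall the small cancellation condition for a free product with amalgamation \cite[\S V.11]{LS}. Given some relators, let $\mathcal R$ consist of all weakly cyclically reduced conjugates of them and of their inverses. An element $b$ is a \emph{piece} if two distinct members of $\mathcal R$ have semi-reduced forms $bc$ and $bc'$. The condition $C'(1/6)$ requires each member of $\mathcal R$ to have syllable length greater than $6$, and greater than six times that of any piece with which it begins.

\begin{thm}[{\cite[Theorem V.11.2]{LS}}]\label{LS}
If $\mathcal R$ satisfies $C'(1/6)$, then each factor of the amalgam embeds in the quotient by the normal closure of $\mathcal R$.
\end{thm}

In the Bass--Serre tree, a piece of syllable length $j$ gives two distinct members of $\mathcal R$ whose axes share at least $j-2$ edges, along which they translate in the same direction. We use the theorem in the following form.

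\begin{lem}\label{absorb}
Let $M$ be an amalgam with Bass--Serre tree $T$, let $o$ be a vertex, and let $\Delta\ge1$. For $y\in Y$ let $\hat u_y,\hat y\in M$, and put $\sigma_y=[o,\hat u_yo]$. Suppose that $d(o,\hat yo)\le\Delta$, that $\sigma_y$ has length at least $200\Delta$, and that for $g\in M$ the intersection $\sigma_y\cap g\sigma_{y'}$ has length at most $\Delta$ unless $y=y'$ and $g=1$. Then each factor of $M$ embeds in the quotient of $M$ by the relations $\hat u_y=\hat y$, $y\in Y$.
\end{lem}

\begin{proof}
Put $r_y=\hat u_y\hat y^{-1}$, so that $r_y\ne1$. Let $p$ and $p'$ be the points of $\sigma_y$ at distance $3\Delta$ from its beginning and its end respectively. The segment $I=[\hat u_yo,r_yo]$ has length at most $\Delta$, and so does $\sigma_y\cap r_y\sigma_y$. Hence the subtree $I\cup r_y\sigma_y$ meets $\sigma_y$ in a terminal segment of length at most $2\Delta$. Likewise $\sigma_y\cup I$ meets $r_y\sigma_y$ in an initial segment of length at most $2\Delta$.

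It follows that the $\langle r_y\rangle$-translates of $[p,p']$ and $[p',r_yp]$ fit together without backtracking, and so form the axis of $r_y$. We call the former \emph{long arcs} and the latter \emph{short arcs}. Long arcs have length at least $194\Delta$, and short arcs at most $7\Delta$.

Suppose the axes of $gr_yg^{-1}$ and $g'r_{y'}g'^{-1}$ share a segment of length $20\Delta$. It meets at most one short arc of each axis. Deleting these leaves at most three subsegments, of total length at least $6\Delta$. So two long arcs overlap in more than $\Delta$. By hypothesis $y=y'$ and $gr_y^i=g'r_y^j$ for some $i,j$, so the two conjugates are equal.

Thus two conjugates of the $r_y^{\pm1}$ which translate in the same direction along a common segment of length $20\Delta$ are equal. Since edges have length $1/2$, every piece has syllable length less than $40\Delta+2\le42\Delta$, while every relator has syllable length at least $388\Delta$. So Theorem \ref{LS} applies.
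\end{proof}

We also need two classical results. The first follows by embedding the given group in a two-generator group, using the explicit words of Higman, Neumann and Neumann \cite[Theorem IV.3.1]{LS}, and then applying \cite{Higman}. The second combines the s-m-n theorem with the recursion theorem \cite[\S1.8, \S11.2]{Rogers}.

\begin{thm}[Higman]\label{higman}
A group with generators $h_0,h_1,\dots$ and a recursively enumerable set of defining relators embeds in a finitely presented group, in such a way that a word representing $h_i$ can be computed from $i$.
\end{thm}

\begin{thm}[Kleene]\label{kleene}
For every partial recursive function $\theta$ there is an index $e$ such that the $e$th Turing machine, started on the blank tape, halts if and only if $\theta(e)$ is defined, and in that case prints $\theta(e)$.
\end{thm}

\section{Finding non-trivial elements of small width}

Call a tuple $(k,w_1,\dots,w_{n-2})$ a \emph{request} if $k\ge1$ and the $w_i$ are words on $X$ of width at most $k$. We code requests by integers.

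For each $e$, define a group $V_e$ on generators $a,\rho,s,b_1,\dots,b_n,f_1,\dots,f_n$ as follows. Run the $e$th Turing machine on the blank tape. If it halts and prints a request, apply Lemma \ref{kill} to that request. Then impose the relations of $\hat V_L$, with $a=a_0$, together with relations identifying $b_j$ with $a_{\chi_j}\in E$ and $f_j$ with the element of $E$ given by the lemma. In this case $V_e\cong\hat V_L$. Otherwise impose no relations.

The relators of the free product of all the $V_e$ are recursively enumerable. By Theorem \ref{higman}, this free product embeds in a single finitely presented group $U=\langle Y_0\mid R_0\rangle$, and from $e$ we can compute words on $Y_0$ representing the generators of $V_e$. Put
\[
Y=Y_0\cup\{z,\tau_1,\dots,\tau_n\},
\]
and use this set in Definition \ref{u}.

\begin{defn}\label{P}
Given $e$, let $a,\rho,s,b_j,f_j$ stand for the words on $Y_0$ just described, and let $t$ stand for $sz$. Consider the following relations on $X\cup Y$, for $1\le j,l\le n$:
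\begin{align*}
&\text{(R1)}\quad \text{the relations } R_0;\\
&\text{(R2)}\quad z^2=1,\quad zaz=a,\quad z\rho z=\rho^{-1};\\
&\text{(R3)}\quad [\tau_j,t]=1,\quad[\tau_j,\tau_l]=1,\quad z\tau_jz=\tau_j^{-1},\quad\tau_ja\tau_j^{-1}=b_j;\\
&\text{(R4)}\quad x_j=f_j\tau_j^2 .
\end{align*}
For $k\ge1$, let $P_{e,k}$ be the presentation with generating set $X$ obtained by substituting $u_{y,k}$ for each letter $y\in Y$ in these relations.
\end{defn}

The presentation $P_{e,k}$ is computable from $e$ and $k$, and its number of relators depends only on $n$. Since the words $u_{y,k}$ are closed, (R4) shows that $\overline P_{e,k}$ is perfect. For the same reason,
\begin{equation}\label{size}
\wid(P_{e,k})\le Ck,\qquad\text{where } C=80n\kappa(\kappa+1)+3 .
\end{equation}
For fixed $e$ we have $|P_{e,k}|=O(k)$, and the relators are products of boundedly many powers of generators.

\begin{lem}\label{request}
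If the $e$th Turing machine prints the request $(k,w_1,\dots,w_{n-2})$, then $\overline P_{e,k}$ is non-trivial, and every $w_i$ is trivial in it.
\end{lem}

\begin{proof}
Take $\chi,q,L,\phi$ from Lemma \ref{kill}. Now $U$ contains $V_e\cong\hat V_L$, so we may form $M\ge W$ as in Lemma \ref{ambient}. Put $G=\overline P_{e,k}$.

\emph{The words die.} For $y\in Y$, write $y$ also for the element $u_{y,k}$ of $G$. By (R1) and (R2) this defines a homomorphism $\psi:M\to G$, which we suppress in the following calculation. Put $\zeta_j=t^{-\chi_j}\tau_j\in G$. By (R3), $\zeta_j$ commutes with $t$ and with every $\tau_l$. It also commutes with $a$, because
\[
\tau_ja\tau_j^{-1}=b_j=a_{\chi_j}=t^{\chi_j}at^{-\chi_j}.
\]
Each $f_l$ lies in $\langle a,t\rangle$, so by (R4) $\zeta_j$ commutes with every $x_l$. Thus $\zeta_j$ is central in $G$.

On the other hand, $z$ inverts both of the commuting elements $t$ and $\tau_j$, and so inverts $\zeta_j$. Hence $\zeta_j^2=1$, that is, $\tau_j^2=t^{2\chi_j}$. Now (R4) gives $x_j=\psi\phi(x_j)$ in $G$ for all $j$. Therefore $w_i=\psi\phi(w_i)=1$.

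\emph{The group survives.} In $M$, put $\hat y=y$ for $y\in Y_0\cup\{z\}$, put $\hat\tau_j=t^{\chi_j}$, and put $\hat u_y=\phi(u_{y,k})$ for all $y\in Y$. Each $\hat y$ moves $o$ by at most $q$. The hypotheses of Lemma \ref{absorb} hold with the constant $\Delta$ of Lemma \ref{overlap}: that lemma deals with $g\in W$, and Lemma \ref{ambient} with $g\notin W$. So $U$ embeds in the quotient $Q$ of $M$ by the relations $\hat u_y=\hat y$. In particular $Q\neq1$.

The relations (R1)--(R4) hold in $M$ when each $y$ is replaced by $\hat y$ and each $x_j$ by $\phi(x_j)$. Hence $x_j\mapsto\phi(x_j)$ defines a homomorphism $G\to Q$. Its image contains every $\hat u_y=\hat y$, so it is onto. Thus $G\neq1$.
\end{proof}

The next lemma is the precise form of our main result. Its proof is arranged so that we never have to analyse $P_{e,k}$ directly when the $e$th machine fails to halt.

\begin{lem}\label{family}
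Let $\mathcal A$ be an algorithm which, given any $n$-generator finite presentation of a non-trivial perfect group, returns $n-2$ words, at least one of them non-trivial. Then there is an index $e$ such that, for every $k\ge1$, the group $\overline P_{e,k}$ is non-trivial and one of the words returned by $\mathcal A$ on $P_{e,k}$ has width greater than $k$.
\end{lem}

\begin{proof}
Define a partial recursive function $\theta$ as follows. On input $e$, search in parallel over all $k\ge1$ for either of two events:
\begin{enumerate}
\item a derivation showing that all generators of $P_{e,k}$ are trivial;
\item $\mathcal A$ halting on $P_{e,k}$ with words $w_1,\dots,w_{n-2}$ of width at most $k$.
\end{enumerate}
Stop at the first event found. In case 1, output the request consisting of $k$ and $n-2$ empty words. In case 2, output the request $(k,w_1,\dots,w_{n-2})$. Choose $e$ for this $\theta$ by Theorem \ref{kleene}.

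Suppose $\theta(e)$ is defined, with first entry $k$. Then the $e$th machine prints this request, and Lemma \ref{request} shows that $\overline P_{e,k}$ is non-trivial. So the event found was of the second kind. But the same lemma shows that all the words returned by $\mathcal A$ are trivial, contrary to our assumption on $\mathcal A$.

Hence neither event occurs for any $k$. So each $\overline P_{e,k}$ is non-trivial and perfect, $\mathcal A$ halts on $P_{e,k}$, and its output includes a word of width greater than $k$.
\end{proof}

\begin{thm}\label{main}
For each $n\ge 3$ there is $c>0$ such that the following holds for every $k_0$. No algorithm, given an $n$-generator finite presentation $P$ of a non-trivial group, returns a non-trivial word of width at most $k_0+c\wid(P)$. Nor can an algorithm return $n-2$ words of at most this width, one of which is non-trivial.
\end{thm}

\begin{proof}
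A single word can be repeated $n-2$ times, so it is enough to prove the second statement. Take $c=1/(2C)$, with $C$ as in \eqref{size}. For $k\ge2k_0$ we have $k_0+c\wid(P_{e,k})\le k$ for every $e$. So such an algorithm would contradict Lemma \ref{family}.
\end{proof}

The proof shows that the theorem still holds if the input is promised to define a perfect group, and to have a certain number of relators depending only on $n$.

We now show that, apart from the value of $c$, the restriction on width costs nothing. We use the Steinitz lemma in the form proved in \cite{GS}: in an $n$-dimensional real normed space, any finite family of vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $n$.

\begin{thm}\label{converse}
If some algorithm finds a non-trivial word in every $n$-generator finite presentation $P$ of a non-trivial group, then some algorithm finds one of width at most $1+(n+2)\wid(P)$.
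\end{thm}

\begin{proof}
Compute the abelianisation of $\overline P$. If it is non-trivial, return a generator which survives in it.

Otherwise put $\omega=\wid(P)\ge1$. For each $j$ there is a finite list of words, consisting of $x_j$ once together with some relators and inverses of relators, whose exponent vectors sum to zero. Each of these vectors has norm at most $\omega$, and each word in the list has width at most $2\omega$. Multiply the words in an order given by the Steinitz lemma. The result is a closed word $\gamma_j$, of width at most $(n+2)\omega$, which equals $x_j$ in $\overline P$. A suitable list and order can be found by exhaustive search.

Now run the given algorithm to obtain a non-trivial word $w$. The word $w(\gamma_1,\dots,\gamma_n)$ represents the same element, and has width at most $(n+2)\omega$.
\end{proof}

What remains of Chiodo's question is therefore the following.

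\begin{ques}
Does the first statement of Theorem \ref{main} hold with $c=n+2$, for some $n$?
\end{ques}

By Theorem \ref{converse}, a positive answer would give a negative answer to Chiodo's question. It would therefore also give a finitely presented perfect group which is not the normal closure of one element. Our argument neither uses nor reproves that result of Chen and Lodha \cite{CL}. It stops because a word as wide as the relators may contain the words $u_{y,k}$, and these can then no longer be treated as independent of the word being killed.

\section{Applications}

We first return to bounds on length.

\begin{cor}\label{length}
Let $n\ge3$ and $f(x)=o(x)$. No algorithm, given an $n$-generator finite presentation $P$ of a non-trivial group, returns a non-trivial word of length at most $f(|P|)$.
\end{cor}

\begin{proof}
Given such an algorithm, take $e$ from Lemma \ref{family}. Since $|P_{e,k}|=O(k)$, we have $f(|P_{e,k}|)\le k$ for large $k$. But the word returned on $P_{e,k}$ has width, and hence length, greater than $k$.
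\end{proof}

Taking $f$ constant recovers \cite[Theorem 4.2]{Chiodo}, now with three generators whatever the constant. The next result shows that neither the number of generators nor the number of words in Theorem \ref{main} can be improved. Its easy direction extends the remark on two generators in \cite{Chiodo}.

\begin{cor}\label{threshold}
Fix $n,m,k\ge1$. An algorithm which, given an $n$-generator finite presentation of a non-trivial group, returns $m$ words of length at most $k$, one of them non-trivial, exists if and only if $m\ge n-1$. The same is true with width in place of length.
\end{cor}

\begin{proof}
If $m\le n-2$, pad the list with empty words and apply Theorem \ref{main}. Suppose $m\ge n-1$. If the abelianisation is non-trivial, return a generator which survives in it. Otherwise the group is non-trivial and perfect, hence not cyclic, so one of $x_1,\dots,x_{n-1}$ is non-trivial. Return these, padding the list if necessary.
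\end{proof}

We can strengthen \cite[Corollary 4.4]{Chiodo}, on non-commuting elements, in the same way. Only one of the two words needs to be restricted.

\begin{cor}
Let $n\ge3$, let $c$ be as in Theorem \ref{main}, let $k_0$ be arbitrary, and let $f(x)=o(x)$. No algorithm, given an $n$-generator finite presentation $P$ of a non-abelian group, returns words $w,w'$ with $[w,w']\neq1$ and $\wid(w)\le k_0+c\wid(P)$. The same holds if we ask instead that $w$ have length at most $f(|P|)$.
\end{cor}

\begin{proof}
A non-trivial perfect group is non-abelian, and $[w,w']\ne1$ implies $w\ne1$. So returning $w$ alone, repeated $n-2$ times, gives an algorithm to which Lemma \ref{family} applies. Now argue as in Theorem \ref{main} and Corollary \ref{length}.
\end{proof}

Again three generators are needed, since the two generators of a non-abelian two-generator group never commute.

Finally, relators are often entered as products of powers of generators, with the exponents written in binary. In that format our examples are exponentially smaller.

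\begin{cor}
Suppose that presentations are given with exponents in binary, and let $S$ denote the size of the input. No algorithm running in time $2^{o(S)}$ takes a three-generator finite presentation of a non-trivial group and writes out, letter by letter, a non-trivial word.
\end{cor}

\begin{proof}
Precede such an algorithm by conversion to the binary format, and take $e$ from Lemma \ref{family}. The relators of $P_{e,k}$ are products of boundedly many powers, with exponents $O(k)$, so $S=O(\log k)$. The word returned has more than $k$ letters, which cannot be written in time $2^{o(\log k)}$.
\end{proof}

\end{document}
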